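\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hq}{/\!\!/}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\BDiff}{BDiff}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\usr}{usr}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Homological stability for handlebodies of arbitrary index]{Homological stability for diffeomorphism groups of handlebodies beyond the metastable range}
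\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that diffeomorphism groups of compact manifolds with boundary satisfy homological stability under boundary connected sum with $D^{p+1}\times S^{q}$, for all $p,q\geq 2$ with $p+q\geq 5$. The manifold is arbitrary if its boundary is simply connected, and we also treat fundamental groups whose group ring has finite stable rank. The stable range has slope $1/\rho$ for an explicit integer $\rho$, which equals $2$ in the cases treated by Perlmutter and by Lobo Fernandes and Nadig. We show that no slope works for all $p$ and $q$: our range of surjectivity is attained exactly for every pair with $q\leq p$, and for most pairs with $q>p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $M$ be a compact, connected, smooth manifold of dimension $m=p+q+1$ with a chosen disk $D^{m-1}\subset\partial M$. Let $A$ be the component of $\partial M\setminus\Int D^{m-1}$ adjacent to the disk. Write $\Diff(M,D^{m-1})$ for the group of diffeomorphisms that are the identity near the disk, and put $V^{g}=(D^{p+1}\times S^{q})^{\natural g}$. This paper concerns the stabilization homomorphisms
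\begin{equation}\label{eq:stab}
H_{k}(\BDiff(M\natural V^{g},D^{m-1});\Z)\longrightarrow H_{k}(\BDiff(M\natural V^{g+1},D^{m-1});\Z).
\end{equation}

Building on the work of Galatius and Randal-Williams \cite{GRW}, Perlmutter \cite{P} proved that \eqref{eq:stab} is an isomorphism for $k\leq\frac12(g-d-3)$, where $d$ is the minimal number of generators of $\pi_{q}(S^{p})$. His theorem assumes
\begin{equation}\label{eq:old}
|q-p|<\min\{p,q\}-2\quad\text{and}\quad |q-p|<\min\{\kappa(\partial M),\kappa(M,\partial M)\}-1,
\end{equation}
where $\kappa$ denotes connectivity. For $p=q\geq3$, Lobo Fernandes and Nadig \cite{LN} recently extended this to non-trivial fundamental groups. They assume that $(M,A)$ is $2$-connected and obtain isomorphisms for $2k\leq g-\usr(\Z[\pi_{1}M])-2$, where $\usr$ is the unitary stable rank.

We remove both inequalities in \eqref{eq:old}. Our range involves two numbers. Put $c=0$ if $A$ is simply connected and $c=\sr(\Z[\pi_{1}A])-1$ otherwise. Here $\sr$ is the Bass stable rank, normalized so that $\sr(\Z)=2$. It is at most $\usr$, and it is finite for group rings of virtually polycyclic groups \cite[Theorem 7.3]{CS}. Next, let $\kappa=\kappa(M,A)\geq0$ and put
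\begin{equation}\label{eq:rho}
\rho=\max\Big\{2,\Big\lfloor\frac{m-2-\kappa}{q-1}\Big\rfloor\Big\}\quad\text{if }q\leq p,\qquad\qquad
\rho=\Big\lfloor\frac{m-3}{p-1}\Big\rfloor\quad\text{if }q>p.
\end{equation}

\begin{theorem}\label{thm:main}
Let $p,q\geq2$ and $m=p+q+1\geq6$. If $p=q$, assume that $\pi_{1}A\to\pi_{1}M$ is injective. Then \eqref{eq:stab} is an epimorphism for $k\leq(g-c)/\rho$ and an isomorphism for $k\leq(g-c)/\rho-1$.
\end{theorem}

In particular the theorem holds with $c=0$ for every $M$ with simply connected boundary. We have $\rho=2$ exactly when $q\leq p\leq 2q-3+\kappa$ or $p<q\leq2p-2$. So the first inequality of \eqref{eq:old} already gives slope $\frac12$, and the term $d$ disappears. When $p=q$ the theorem also weakens the hypothesis and improves the range of \cite[Theorem A]{LN}. The case $M=D^{m}$ gives the following.

\begin{corollary}
Let $2\leq q\leq 2p-2$ and $p+q\geq5$. Then $H_{k}(\BDiff(V^{g},D^{p+q});\Z)$ is independent of $g$ for $g\geq2k+2$. For $p=q=n\geq4$ this group is, by \cite{BP}, isomorphic to $H_{k}(Q_{0}BO(2n+1)\langle n\rangle_{+};\Z)$.
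\end{corollary}

One might hope for slope $\frac12$ in all cases. Our second theorem shows that this is false, and that the integer $\rho$ is forced.

\begin{theorem}\label{thm:sharp}
Let $m\geq6$. In each of the following cases there is a manifold $M$, with $A$ simply connected, such that for every $k\geq1$ the map \eqref{eq:stab} is not surjective when $g=\rho k-1$:
\begin{enumerate}
\item[(i)] $2\leq q\leq p$ and $\kappa=0$;
\item[(ii)] $3\leq q\leq p$ and $\kappa=m-3-r(q-1)\geq2$ for some $r\geq3$, so that $\rho=r$;
\item[(iii)] $q>p\geq2$, $\rho\geq3$, and the remainder of $m-3$ modulo $p-1$ is at least $3$.
\end{enumerate}
In cases (ii) and (iii), $M$ is simply connected. If instead $\min\{p,q\}=1$ and $m\geq8$, there is a manifold $M$, with $M$ and $A$ simply connected, such that \eqref{eq:stab} is not surjective for $k=1$ and any $g$.
\end{theorem}

Thus in cases (i)--(iii) the condition $g\geq\rho k$ for surjectivity cannot be weakened even by one. We do not claim that the range is optimal for each individual $M$, or for the pairs $q>p$ not listed in (iii). We do not treat $p=q=2$, nor the versions with tangential structures found in \cite{P,LN}.

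\subsection{Ideas behind the proof}
The proofs in \cite{P,LN} use a complex of embedded copies of $V^{1}$. This requires disjunction both for the spheres $S^{q}$ and for the disks $D^{p+1}$, which is the source of their restrictions. We use only one of the two, of dimension at most $m/2$, and call it a \emph{probe}. The complex of probes is highly connected for all $p$ and $q$. It is a geometric version of the complexes of unimodular sequences of Maazen \cite{Ma} and van der Kallen \cite{vdK}.

The cost is that the stabilizer of a probe is not the diffeomorphism group of a smaller manifold. Surgery on the probe does give a smaller manifold, but with an unknotted submanifold in it, which we call a \emph{mark}. We therefore prove stability for moduli spaces of manifolds with any number of marks. By the multiple disjunction theorems of Goodwillie \cite{Go90} and Goodwillie--Klein \cite{GK}, a homology class which involves $r$ marks in an essential way has degree at least $r/\rho$. Our main technical result, Theorem \ref{thm:technical}, combines this estimate with the connectivity of the complex of probes without any loss of slope.

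For Theorem \ref{thm:sharp} we slide handles over embedded Whitehead products, as in the barbell construction of Budney and Gabai \cite{BG}. We detect tori of such diffeomorphisms using cocycles of Johnson type.

\subsection{Plan of the paper}
Section \ref{sec:triads} restates the theorem for triads and introduces probes and marks. Section \ref{sec:resolution} defines the resolution and states the technical result. Section \ref{sec:intersections} collects the moves that we use to modify intersections, and Section \ref{sec:complex} applies them to the complex of probes. Section \ref{sec:marks} treats spaces of marks, and Section \ref{sec:technical} proves the technical result. Theorem \ref{thm:main} is deduced in Section \ref{sec:stability}, and Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}. Appendix \ref{app} contains a lemma on families of open subsets.

\section{Triads, Surgery and Stabilization}\label{sec:triads}

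Let $(M;\partial_{0}M,\partial_{1}M)$ be a compact connected manifold triad of dimension $m$, with a base point in the corner $\partial_{0}M\cap\partial_{1}M$. Let $A$ be the component of $\partial_{1}M$ containing the base point, and define $c$, $\kappa$ and $\rho$ as above. We abbreviate $\Diff(M)=\Diff(M,\partial_{0}M)$. As in \cite{P}, we form $M\natural V^{1}$ by gluing $(\partial_{0}M\times[0,1])\natural V^{1}$ to $\partial_{0}M$, the sum being taken on the free face over the base point. Extension by the identity defines the stabilization map. Theorem \ref{thm:main} is the case $\partial_{0}M=D^{m-1}$ of the following.

\begin{theorem}\label{thm:triad}
Under the hypotheses of Theorem \ref{thm:main}, the map
$$H_{k}(\BDiff(M\natural V^{g});\Z)\longrightarrow H_{k}(\BDiff(M\natural V^{g+1});\Z)$$
is an epimorphism for $\rho k\leq g-c$ and an isomorphism for $\rho(k+1)\leq g-c$.
\end{theorem}

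Until Section \ref{sec:sharp} we fix such a triad $M$, with $c<\infty$. A triad $N$ with $\partial_{0}N=\partial_{0}M$ has \emph{genus} $g\in\Z$ if $N\natural V^{a}\cong M\natural V^{a+g}$ relative to $\partial_{0}M$ for some $a$. The letter $N$ always denotes such a triad, and we again write $A$ for the distinguished component of $\partial_{1}N$. The Betti numbers of $A$ show that the genus is well defined and bounded below.

Replacing $\kappa$ by $\min\{\kappa,p-1\}$ does not change $\rho$, and we do so from now on. Forming the sum with $V^{1}$ does not change fundamental groups, and changes $H_{*}(N,A;\Z[\pi_{1}N])$ only in degree $p+1$. Hence every $N$ has the same homomorphism $\pi_{1}A\to\pi_{1}N$ as $M$, and $(N,A)$ is $\kappa$-connected. Put
$$n=\min\{p,q\},\qquad n'=\max\{p,q\}\geq3,\qquad
\nu=\begin{cases}m-2-\kappa&\text{if }q\leq p,\\ m-3&\text{if }q>p,\end{cases}$$
so that $\rho=\max\{2,\lfloor\nu/(n-1)\rfloor\}$.

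\begin{definition}
\emph{Probes}, \emph{coprobes} and \emph{marks} in $N$ are embeddings with framed normal bundle of the following kinds:
$$\begin{array}{c|ccc}
&\text{probe}&\text{coprobe}&\text{mark}\\ \hline
q\leq p& S^{q}\to A& D^{p+1}\to N& D^{p}\to N\\
q>p& D^{p+1}\to N& S^{q}\to A& S^{q-1}\to A
\end{array}$$
They avoid $\partial_{0}N$, and disks are neatly embedded with boundary in $A$. If $A$ is orientable, we require the framings of probes and marks to be compatible with the orientation fixed at the base point. A \emph{system} is a finite family of disjoint objects of one kind.
\end{definition}

The \emph{trace} of an object is its intersection with $A$. The traces of probes, coprobes and marks are spheres of dimensions $n$, $n'$ and $n'-1$ in the $(n+n')$-manifold $A$. A probe can meet a coprobe or a mark only in $A$. Probes and marks have codimension at least three.

\emph{Surgery} on a framed sphere in $A$ means attaching a handle to $N$ along it; this leaves a framed disk, the cocore. Surgery on a framed disk means removing a tubular neighborhood; this leaves a framed sphere in the boundary. The two operations are mutually inverse, also in smooth families, up to contractible choices of tubular neighborhoods and smoothings. Thus surgery on a system $\tau$ of probes gives a triad $N_{\tau}$ with a system of marks, and surgery on these marks recovers $(N,\tau)$. We choose the orientation conventions to be preserved by surgery.

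\begin{definition}
A system of probes $\tau=(\tau_{i})$ is \emph{split} if it has a \emph{dual} system of coprobes $P=(P_{i})$. This means that $P_{i}$ meets $\tau_{i}$ transversally in one point and misses $\tau_{j}$ for $j\neq i$. A system of marks is \emph{trivial} if its members are the images of a standard framed round sphere or hemisphere under disjoint half-ball charts centered on $A$. For a finite set $S$, let $U_{S}(N)$ be the space of trivial systems of marks indexed by $S$.
\end{definition}

By the disk theorem, $U_{S}(N)$ is a single path component of the space of all systems of marks indexed by $S$. Being split is invariant under isotopy, so it is an open condition.

\begin{lemma}\label{lem:split}
A system $\tau$ of probes is split if and only if the marks that it leaves in $N_{\tau}$ are trivial. In that case $N\cong N_{\tau}\natural V^{|\tau|}$. The charts can be chosen in the surgered image of any neighborhood of $\tau\cup P$, for any dual system $P$.
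\end{lemma}

\begin{proof}
Surgery on a standard mark produces a summand $V^{1}$ with its standard probe and coprobe. Conversely, let $P$ be dual to $\tau$. If $q>p$, the part of $P_{i}$ which survives in $N_{\tau}$ gives a disk bounded by the $i$th mark. The framing extends over it because $P_{i}$ has trivial normal bundle. If $q\leq p$, then $P_{i}$ extends radially through the attached handle to a half-disk whose flat side is the mark, and the framing extends because the half-disk retracts to that side. Thickening these disks or half-disks gives the charts.
\end{proof}

\section{The Resolution by Probes}\label{sec:resolution}

For a chain complex $C$ and a real number $\ell$, we write $C\geq\ell$ if $H_{i}(C)=0$ for all $i<\ell$. An \emph{$S$-cube} is a contravariant functor $T\mapsto C_{T}$ on the subsets of $S$. The \emph{cross-effect} of a cube of chain complexes is the total complex
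$$\cro_{S}C=\mathrm{Tot}\Big[C_{S}\to\bigoplus_{a\in S}C_{S\setminus a}\to\dots\to C_{\emptyset}\Big],$$
in which $C_{T}$ is shifted down by $|S\setminus T|$.

\begin{definition}
For $j\geq0$ let $X_{j}(N)$ be the space of split systems of probes indexed by $[j]=\{1,\dots,j\}$. Let
$$Y_{j}(N,T)=\{(u,\tau)\in U_{T}(N)\times X_{j}(N)\mid u\cap\tau=\emptyset\}.$$
Forgetting probes makes this an augmented semi-simplicial space, indexed by the number of vertices. Let $\mathcal{C}_{T}(N)$ be its total singular chain complex, with $C_{i}(Y_{j})$ in degree $i+j$. Forgetting marks makes $T\mapsto\mathcal{C}_{T}(N)$ a cube.
\end{definition}

\begin{theorem}\label{thm:technical}
If $N$ has genus $g$, then $\cro_{S}\mathcal{C}(N)\geq(g-c+|S|)/\rho$ for every finite set $S$.
\end{theorem}

The proof occupies the next four sections.

\section{Modifying Intersections}\label{sec:intersections}

Let $R=\Z[\pi_{1}A]$. We tacitly lift traces to the universal cover of $A$. Then a probe $x$ and a coprobe $P$ have an equivariant intersection number $\lambda(x,P)\in R$, which is left linear in $x$. For dual systems we choose the lifts so that $\lambda(\tau_{i},P_{j})=\delta_{ij}$. The \emph{class} of $x$ is the function $\lambda(x,-)$ on the set of all coprobes. Any $R$-linear combination of classes is the class of an immersed probe, obtained by taking connected sums of parallel copies along arcs in $A$. Immersed probes in general position have finitely many double points, and have none unless $q=p$ or $q=p+1$.

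\begin{lemma}\label{lem:whitney}
Let $P$ be a system of coprobes which is dual to some system of probes. Let $x_{1},\dots,x_{l}$ be self-transverse and pairwise transverse immersed probes. Let $u$ be a system of marks, possibly empty, which misses $P$ and meets each $x_{i}$ in a finite set. If each $\lambda(x_{i},P_{j})$ is $0$ or $1$, then after an isotopy of $P$ in $N\setminus u$, the probe $x_{i}$ meets $P_{j}$ transversally in exactly that many points.
\end{lemma}

\begin{proof}
This is the Whitney trick \cite[Theorem 6.6]{Mi} in $A$, which has dimension at least five. The meridians of $P$ are null-homotopic in $A\setminus P$, because $P$ has duals. The $x_{i}$ and $u$ have codimension at least three. So removing all these traces does not change $\pi_{1}A$. Since $n\geq2$, Whitney arcs can avoid the double points and the points of $u$. The Whitney disks can therefore be chosen with interiors disjoint from all the traces. Each Whitney move extends to an isotopy of $N$ supported near its disk.
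\end{proof}

\begin{construction}[Norman's trick \cite{No}]\label{con:norman}
Let $x$ and $x'$ be immersed probes, possibly equal, with a transverse intersection point. Let $P$ be a coprobe meeting $x$ transversally once. Take a parallel copy of the trace of $P$ if $q=p$, or a copy of $P$ pushed into the interior of $N$ if $q=p+1$. This is a framed sphere meeting $x$ once. Tube $x'$ to it along an arc in $x$. This removes the intersection point. It creates no new intersection with $P$ or $x$, nor with any object that misses $P$ and the arc.

The class of $x'$ does not change. If $q=p+1$, the trace is untouched. If $q=p$, we need that the traces of any two coprobes have equivariant intersection number zero. Since $\pi_{1}A\to\pi_{1}N$ is injective, the universal cover of $A$ lies in the boundary of the universal cover of $N$. There the lifted traces bound disks, so their intersection numbers vanish.
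\end{construction}

\begin{lemma}\label{lem:realize}
Let $P=(P_{1},\dots,P_{k})$ be dual to some system of probes. Let $x_{1},\dots,x_{k}$ be linear combinations of classes such that the matrix $(\lambda(x_{i},P_{j}))$ is a product of elementary matrices. Then any system of probes with classes $x_{1},\dots,x_{l}$ extends to a split system with classes $x_{1},\dots,x_{k}$. If $l=k$ and $u$ is as in Lemma \ref{lem:whitney}, then the dual system can be chosen in $N\setminus u$.
\end{lemma}

\begin{proof}
Represent $x_{l+1},\dots,x_{k}$ by immersed probes in general position. Taking the connected sum of $P_{j}$ with a parallel copy of $P_{i}$, along an arc in $A\setminus u$, performs an elementary column operation. The new system still has duals, obtained by the inverse operation on the old ones. So we may assume that the matrix is the identity, and then, by Lemma \ref{lem:whitney}, that $P$ is geometrically dual to $x$. Each double point lies on some $x_{i}$ with $i>l$. Remove it by applying Construction \ref{con:norman} with $x'=x_{i}$.
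\end{proof}

In particular, whether a system of probes is split depends only on the classes of its members.

\begin{lemma}\label{lem:marks}
Let $\tau$ be a split system and $(u,u')$ a trivial system of marks in $N$. Suppose that $u'\cap\tau=\emptyset$ and that $u\cap\tau$ is finite. Let $x$ be the system of probes left by surgery on $u'$. Then $(x,\tau)$ is split in the surgered triad, and $u'$ is trivial in $N\setminus(u\cup\tau)$.
\end{lemma}

\begin{proof}
Choose a system $P_{\tau}$ dual to $\tau$. By an ambient isotopy, move $P_{\tau}$ and a copy of $\tau$ off the half-balls containing $(u,u')$; the system $\tau$ itself stays in place. After surgery on $u'$ there is a standard system $P_{x}$ dual to $x$ inside the surgered half-balls. The system $(P_{x},P_{\tau})$ has duals and misses $u$. The matrices $\lambda(x,P_{x})$ and $\lambda(\tau,P_{\tau})$ are the identity, and $\lambda(x,P_{\tau})=0$. By Lemma \ref{lem:realize}, $(x,\tau)$ has a dual system which misses $u$. Its members dual to $x$ miss $u\cup\tau$, so the last claim follows from Lemma \ref{lem:split}.
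\end{proof}

\begin{corollary}\label{cor:extend}
Let $\tau$ be split, and let $v$ be a probe disjoint from $\tau$. If $v$ has a dual coprobe $P$ with $\lambda(\tau_{i},P)=0$ for all $i$, then $(\tau,v)$ is split.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:whitney} we may assume that $P$ misses $\tau$. Then $v$ is split in $N_{\tau}$. Apply Lemma \ref{lem:marks} in $N_{\tau}$, taking $u=\emptyset$ and $u'$ the marks left by $\tau$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $(\sigma,v)$ and $(\sigma,e_{1},\dots,e_{g})$ be split systems, where $v$ is a single probe and $g\geq c+2$. Then there is a split system $(\sigma,v,e_{2}',\dots,e_{g}')$ in which the class of each $e_{i}'$ is a linear combination of those of $e_{1},\dots,e_{g}$.
\end{lemma}

\begin{proof}
Let $P$ be the coprobe dual to $v$ in a system dual to $(\sigma,v)$, and let $(P_{\sigma},P_{1},\dots,P_{g})$ be dual to $(\sigma,e)$. Put $y=v-\sum_{j}\lambda(v,P_{j})e_{j}$, so that $\lambda(y,P_{j})=0$ for $1\leq j\leq g$. We claim that there are $t_{j}\in R$ and a product $E$ of elementary matrices such that the classes
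$$x_{i}=\sum_{j}E_{ij}(e_{j}+t_{j}y)$$
satisfy $\lambda(x_{i},P)=0$ for $i\geq2$. If $R=\Z$, take $t_{j}=0$ and use the Euclidean algorithm. Otherwise $g>\sr(R)$, and
$$\sum_{j}\lambda(v,P_{j})\lambda(e_{j},P)+\lambda(y,P)=1.$$
By the definition of stable rank we can choose the $t_{j}$ so that the column $(\lambda(e_{j}+t_{j}y,P))_{j}$ is unimodular. Elementary matrices act transitively on unimodular columns of length greater than $\sr(R)$ \cite{Ba}. This proves the claim.

Lemma \ref{lem:realize}, applied to $(P_{\sigma},P_{1},\dots,P_{g})$, realizes these classes by a split system $(\sigma,x_{1},\dots,x_{g})$, which we may take transverse to $v$. Discard $x_{1}$. By Lemma \ref{lem:whitney} we may assume that $P$ misses $\sigma,x_{2},\dots,x_{g}$. Construction \ref{con:norman} then moves the $x_{i}$ off $v$ without changing their classes. By Corollary \ref{cor:extend}, $(\sigma,v,x_{2},\dots,x_{g})$ is split. Finally, use Lemma \ref{lem:realize} to subtract from each $x_{i}$ the multiple $\sum_{j}E_{ij}t_{j}v$ of $v$.
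\end{proof}

\section{High Connectivity of the Complex of Probes}\label{sec:complex}

Choose a countable dense set $\mathcal{D}$ of probes in $N$ which are pairwise transverse and have pairwise transverse traces. Any finite configuration of probes can be perturbed into $\mathcal{D}$ while preserving classes, disjointness and splitness.

\begin{definition}
Let $\sigma$ be a split system and $\Phi$ a finite set of coprobes. The simplicial complex $X(\sigma,\Phi)$ has as simplices the finite subsets $\tau\subset\mathcal{D}$ such that $(\sigma,\tau)$ is a split system and $\lambda(w,P)=0$ for all $w\in\tau$ and $P\in\Phi$. We write $X(\sigma)=X(\sigma,\emptyset)$.
\end{definition}

\begin{proposition}\label{prop:complex}
If $X(\sigma,\Phi)$ has a simplex with $g>2j+c$ vertices, then it is $(j-1)$-connected.
\end{proposition}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Let $j\geq1$ and $X=X(\sigma,\Phi)$. Let $\{e_{1},\dots,e_{g}\}$ be a simplex, and let $P$ be the coprobe dual to $e_{g}$ in a system dual to $(\sigma,e)$. Consider the full subcomplex $X^{0}=X(\sigma,\Phi\cup\{P\})$, which contains $\{e_{1},\dots,e_{g-1}\}$.

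Let $\tau$ be a simplex of $X$ with $b$ vertices, where $1\leq b\leq j$. Its link meets $X^{0}$ in $X(\sigma\cup\tau,\Phi\cup\{P\})$. Since $g-b\geq c+2$, we can apply Lemma \ref{lem:exchange} $b$ times, starting from $e_{1},\dots,e_{g-1}$. This gives a simplex of that complex with $g-1-b>2(j-b)+c$ vertices. By induction,
\begin{equation}\label{eq:link}
X^{0}\cap\mathrm{lk}_{X}(\tau)\ \text{ is $(j-1-b)$-connected.}
\end{equation}
For $b>j$ this statement is vacuous. By \cite[Proposition 2.5]{GRW}, condition \eqref{eq:link} for the simplices with no vertex in $X^{0}$ implies that $X^{0}\to X$ is $(j-1)$-connected. It remains to show that every finite subcomplex $K\subset X^{0}$ of dimension at most $j-1$ is null-homotopic in $X$.

Suppose that a vertex $w$ of $K$ meets $e_{g}$. By \eqref{eq:link}, its link $L$ in $K$ is null-homotopic in a finite non-empty subcomplex $L'\subset X^{0}\cap\mathrm{lk}_{X}(w)$. By Lemma \ref{lem:whitney} we may assume that $P$ meets $e_{g}$ once and misses $\sigma$, $w$ and the vertices of $L'$. Apply Construction \ref{con:norman} along arcs in $e_{g}$ which avoid the vertices of $L'$. This gives a new probe $w'\in\mathcal{D}$ with the class of $w$, disjoint from $e_{g}$, from $\sigma$ and from the vertices of $L'$. By Lemma \ref{lem:realize}, $w'*L'\subset X^{0}$. Both cones $w*L$ and $w'*L$ are homotopic, relative to $L$, to the chosen null-homotopy in $L'$. So we may replace $w$ by $w'$.

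After finitely many such steps all vertices of $K$ miss $e_{g}$. Corollary \ref{cor:extend} then shows that $K$ lies in the star of $e_{g}$.
\end{proof}

Let $\widehat{C}(X)$ denote the augmented simplicial chain complex of $X$, graded by the number of vertices.

\begin{corollary}\label{cor:complex}
If $N$ has genus $g$ and $\sigma$ is split, then $\widehat{C}(X(\sigma))\geq(g-c-|\sigma|)/\rho$.
\end{corollary}

\begin{proof}
We may assume that $g-|\sigma|>c$. The triad $N\natural V^{a}\cong M\natural V^{a+g}$ has a split system of size $a+g$. By Lemma \ref{lem:exchange}, the standard system of $V^{a}$ extends to a split system of that size. Surgery on the standard system shows that $N$ has a split system of size $g$. By Lemma \ref{lem:exchange} again, $X(\sigma)$ has a simplex with $g-|\sigma|$ vertices. Now apply Proposition \ref{prop:complex} and use $\rho\geq2$.
\end{proof}

\section{Multiple Disjunction for Marks}\label{sec:marks}

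We use three results on cubical diagrams. In the first two, $W$ is a manifold of dimension $d\geq4$, and $Q_{0},Q_{1},\dots,Q_{l}$ are disjoint compact submanifolds with $l\geq1$. We assume that $Q_{i}$ is built from a collar on $Q_{i}\cap\partial W$ by handles of index at most $q_{i}$. For $T\subset[l]$ put $Q_{T}=\bigcup_{i\in T}Q_{i}$, and put $\Sigma=\sum_{i=1}^{l}(d-q_{i}-2)$.

\begin{enumerate}
\item[(D1)] \cite[Theorem A]{GK} The cube of spaces of embeddings of $Q_{0}$ in $W\setminus Q_{T}$, fixed on $Q_{0}\cap\partial W$, is $(1-q_{0}+\Sigma)$-cartesian.
\item[(D2)] \cite[Theorem D]{Go90}, see also \cite[Section 2]{GKK}. If all $q_{i}\leq d-3$, the cube of spaces of concordance embeddings of $Q_{0}$ in $W\setminus Q_{T}$ is $(d-q_{0}-2+\Sigma)$-cartesian.
\item[(D3)] \cite[Theorem 2.6]{Go92} Suppose that, for each non-empty $T\subset S$, the restriction of an $S$-cube of spaces to the subsets of $T$ is $k(|T|)$-cartesian, where $k$ is non-decreasing. Then the cube is $(|S|-1+\min\sum_{\alpha}k(|T_{\alpha}|))$-cocartesian, the minimum being over partitions $\{T_{\alpha}\}$ of $S$.
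\end{enumerate}

\begin{lemma}\label{lem:fibre}
Let $W$ be a compact connected $m$-manifold and $B\subset\partial W$ a compact connected submanifold of codimension zero with non-empty boundary. If $q\leq p$, assume that $(W,B)$ is $\kappa$-connected. For $r\geq2$, consider the $[r]$-cube of spaces of all systems of marks in $(W,B)$, and let $F$ be its total homotopy fibre at a trivial system. Then $\pi_{j}F=0$ for $1\leq j\leq r(n-1)-\nu$.
\end{lemma}

\begin{proof}
We replace framed submanifolds by tubular neighborhoods. Taking fibres in one direction turns a cube of the kind considered here into a cube of embeddings of one object in the complements of the others, without changing the total fibre.

If $q>p$, apply (D1) in $B$ with all $q_{i}=q-1$. The cube is $k$-cartesian for
$$k=2-q+(r-1)(p-1)=r(p-1)-\nu+1,$$
as required.

Now let $q\leq p$, and note that $\nu\geq q$. Divide each mark $D^{p}$ into a small central disk, the \emph{cap}, and a \emph{cylinder} $S^{p-1}\times I$. To forget a mark, first forget its cylinder and then its cap. This subdivides the cube into $2^{r}$ cubes, and $F$ is built from their total fibres by fibre sequences. It suffices to treat each of these cubes. Suppose that some direction forgets a cap. Taking fibres in that direction and applying (D1) with $q_{0}=0$ and $q_{i}\leq p$ shows that the cube is $(1+(r-1)(q-1))$-cartesian, which is enough.

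In the one remaining cube we may fix all the caps. Let $W'$ be their complement. We must consider the $(r-1)$-cube $\mathcal{E}(W')$ of embeddings of one cylinder in the complements of the others, with one end fixed and the other end free in $B$. Since $\kappa\leq p-1\leq m-4$, a theorem of Wall \cite[Theorem 3]{Wa} says that $W$ is obtained from $B\times I$ by attaching handles of index greater than $\kappa$ to $B\times\{1\}$. We may place the marks in $B\times I$ over a disk which these handles avoid. Remove from $B\times I$ the caps, together with vertical tubes joining them to $B\times\{1\}$. The result $W_{0}$ is again diffeomorphic to $B\times I$, in such a way that the cylinders are vertical. By (D2), applied in $B$ with all $q_{i}=p-1$, the cube $\mathcal{E}(W_{0})$ is $r(q-1)$-cartesian.

The complement of $W_{0}$ in $W'$ consists of the handles and the tubes. Relative to $\partial W'$ it has handles of index at most $m-\kappa-1$. The cubes $\mathcal{E}(W_{0})$ and $\mathcal{E}(W')$ fibre over the same cube of embeddings of the free end in $B$. Apply (D1) to the fibres, with this complement as an additional $Q_{i}$. We find that $\mathcal{E}(W_{0})\to\mathcal{E}(W')$ is $k$-cartesian for
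$$k=1-p+(r-1)(q-1)+(\kappa-1)=r(q-1)-\nu.$$
So the map of total fibres is onto on $\pi_{j}$ for $j\leq r(q-1)-\nu$, and in these degrees its source vanishes.
\end{proof}

\begin{proposition}\label{prop:marks}
Let $\tau$ be a split system and $u$ a trivial system of marks such that $u\cap\tau$ is finite. Put $N'=N\setminus(u\cup\tau)$. Then the cube $T\mapsto U_{T}(N')$ satisfies $\cro_{S}C_{*}(U(N'))\geq|S|/\rho$.
\end{proposition}

\begin{proof}
We first check that the conclusion of Lemma \ref{lem:fibre} holds for $N'$. Remove from $N$ small half-balls around the points of $u\cap\tau$, and then thin tubes around the remaining parts of $u$ and $\tau$. The resulting compact pairs $(W,B)$ exhaust $(N',N'\cap A)$, so it suffices to show that they are $\kappa$-connected when $q\leq p$. Fundamental groups are unchanged, by general position. Removing the half-balls changes the relative homology, with any local coefficients, only in degree $m-1$. What remains of a mark is $(p-2)$-connected relative to its trace and has codimension $q+1$. By the Thom isomorphism, its removal does not affect relative homology in degrees at most $p+q-2$. Finally $\tau$ has codimension $p$ in $A$, so its removal does not affect degrees less than $p$. Since $\kappa\leq p-1$, the claim follows.

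Push $N'$ away from the base point and insert a standard mark labelled $a$ there. This defines a map of cubes $U_{T}(N')\to U_{T\sqcup a}(N')$ whose composite with the forgetful map is an equivalence. All the spaces $U_{T}(N')$ are connected, and a map of connected spaces with a homotopy section has connected homotopy fibre. It follows by induction on dimension that, for each face of our cube, both the total fibre and the homotopy limit of the punctured face are connected. The total fibre of the face spanned by $T$ is therefore the base point component of the space $F$ of Lemma \ref{lem:fibre}. So this face is $k(|T|)$-cartesian, where
$$k(r)=\max\{1,\ r(n-1)-\nu+1\}.$$

We have $k(r)\geq r/\rho$. This is clear for $r\leq\rho$. For $r>\rho$, the inequality $\nu<(\rho+1)(n-1)$ gives $k(r)\geq r-\rho+1\geq r/\rho$. Since $\cro_{S}C_{*}$ is the $|S|$-fold desuspension of the reduced chains on the total cofibre, the proposition follows from (D3).
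\end{proof}

\section{High Connectivity of the Resolution}\label{sec:technical}

Fix $N$ of genus $g$ and a finite set $S$. For a split system $\sigma$, let $U_{T}^{\sigma}\subset U_{T}(N)$ be the open subset of systems that miss $\sigma$. Let $(\sigma,\tau)$ be split. A singular simplex of $U_{T}^{\sigma}$ \emph{hits} $w\in\tau$ if some system in its image meets $w$. Let $J_{T}(\sigma,\tau)$ be the quotient of $C_{*}(U_{T}^{\sigma})$ by the simplices that fail to hit some member of $\tau$. These complexes form a cube in $T$.

\begin{lemma}\label{lem:mixed}
We have $\cro_{S}J(\sigma,\tau)\geq(|S|+|\tau|)/\rho$.
\end{lemma}

\begin{proof}
To a singular simplex assign the set $\epsilon\subset S\times\tau$ of pairs $(a,w)$ such that the mark $a$ meets $w$ somewhere on the simplex. Taking faces and forgetting marks can only decrease $\epsilon$, so we can filter by $|\epsilon|$. The associated graded complex is a sum over those $\epsilon$ which project onto $\tau$.

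Fix such an $\epsilon$, and let $S_{1}$ be its projection to $S$. The corresponding summand involves only the sets $S_{1}\sqcup T$ with $T\subset S\setminus S_{1}$. Let $E_{T}\subset U^{\sigma}_{S_{1}\sqcup T}$ be the open subset where mark $a$ misses $w$ for all $(a,w)\notin\epsilon$, and put $Z=E_{\emptyset}$. Let $Z'\subset Z$ be the open subset where mark $a$ also misses $w$ for at least one $(a,w)\in\epsilon$. By the theorem on small simplices, the summand is quasi-isomorphic to
$$\cro_{S\setminus S_{1}}C_{*}(E,E|_{Z'}).$$

The dimensions of the traces of a mark and a probe add up to $\dim A-1$. By multijet transversality, no member of a generic $d$-parameter family of systems of marks meets $\tau$ in more than $d$ points. This has two consequences. First, $H_{i}(O,O\cap Z')=0$ for every open $O\subset Z$ and $i<|\epsilon|$. Second, we may pass to the subspaces of $Z$ and $E_{T}$ on which the marks in $S_{1}$ meet $\tau$ in a finite set, without changing the weak homotopy type of any open subset. We do so.

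By Lemma \ref{lem:marks}, the fibre of $E_{T}\to Z$ over $u$ is now $U_{T}(N\setminus(u\cup\sigma\cup\tau))$. Proposition \ref{prop:marks} and Lemma \ref{lem:family} show that the summand is
$$\geq|\epsilon|+(|S|-|S_{1}|)/\rho.$$
Since $|\epsilon|\geq|S_{1}|$, $|\epsilon|\geq|\tau|$ and $\rho\geq2$, this bound is at least $(|S|+|\tau|)/\rho$.
\end{proof}

Choose a total order on $\mathcal{D}$. The spaces $\coprod_{\tau}U_{T}^{\sigma\cup\tau}$, where $\tau$ runs over the simplices of $X(\sigma)$ with $j\geq0$ vertices, form an augmented semi-simplicial space. Let $\mathcal{C}_{T}^{\delta}(\sigma)$ be its total chain complex, graded in the same way as $\mathcal{C}_{T}(N)$.

\begin{lemma}\label{lem:discrete}
We have $\cro_{S}\mathcal{C}^{\delta}(\sigma)\geq(g-c-|\sigma|+|S|)/\rho$.
\end{lemma}

\begin{proof}
The quotient maps, with alternating signs, give a sequence
$$0\to C_{*}(U_{T}^{\sigma\cup\tau})\to J_{T}(\sigma,\emptyset)\to\bigoplus_{\tau_{0}\subset\tau,\ |\tau_{0}|=1}J_{T}(\sigma,\tau_{0})\to\dots\to J_{T}(\sigma,\tau)\to0.$$
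It is exact. Indeed, a singular simplex contributes to the $J$-terms the augmented cochain complex of the full simplex on the members of $\tau$ that it hits, and this is acyclic unless it hits none. The sequence is natural in $T$. It is also natural under passage to a face $\tau'\subset\tau$, by projection to the summands with $\tau_{0}\subset\tau'$.

Substitute these resolutions into $\cro_{S}\mathcal{C}^{\delta}(\sigma)$ and filter by $|\tau_{0}|$. The filtration is finite, because the genus is bounded below. Its associated graded complex is
$$\bigoplus_{\tau_{0}}\cro_{S}J(\sigma,\tau_{0})\otimes\widehat{C}(X(\sigma\cup\tau_{0})),$$
where $\tau_{0}$ runs over the simplices of $X(\sigma)$, including the empty one. There is no shift, since the pair $\tau_{0}\subset\tau$ contributes $|\tau|-|\tau_{0}|$ to the degree. Add the estimates of Lemma \ref{lem:mixed} and Corollary \ref{cor:complex}; the terms $|\tau_{0}|$ cancel.
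\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:technical}]
We compare discrete and topologized probes through a bi-semi-simplicial space, following \cite[Section 5]{GRW}. For $i,j\geq0$, let $D_{i,j}(T)$ be the space of triples $(\sigma,\tau,u)$, where $\sigma\in X_{i}(N)$, $\tau$ is a simplex of $X(\sigma)$ with $j$ vertices, and $u\in U_{T}^{\sigma\cup\tau}$. Here $\tau$ varies discretely. Let $\mathcal{B}_{T}$ be the total chain complex.

The part of $\mathcal{B}_{T}$ with $j=0$ is the subcomplex $\mathcal{C}_{T}(N)$. Concatenating $\sigma$ and $\tau$ defines a chain map $\mathcal{B}_{T}\to\mathcal{C}_{T}(N)$, which is a retraction and is natural in $T$. So it suffices to prove the estimate for $\cro_{S}\mathcal{B}$. Filter it by $i$. For fixed $i$, the spaces $D_{i,j}(T)$ form a family of open subsets over $X_{i}(N)$, whose fibre over $\sigma$ has total complex $\cro_{S}\mathcal{C}^{\delta}(\sigma)$. By Lemmas \ref{lem:discrete} and \ref{lem:family}, the $i$th graded piece is $\geq i+(g-c-i+|S|)/\rho$. This bound is at least $(g-c+|S|)/\rho$.
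\end{proof}

\section{Homological Stability}\label{sec:stability}

\subsection{Moduli spaces of marked triads}
Define
$$\mathcal{M}(g,S)=\coprod_{N}U_{S}(N)\hq\Diff(N),$$
where $N$ runs over the diffeomorphism classes, relative to $\partial_{0}M$, of triads of genus $g$. This space classifies bundles of such triads, trivialized near $\partial_{0}M$, with a family of marks that is trivial in each fibre. Write $H_{t}(g,S)$ for its integral homology. For $a\notin S$, three operations on bundles give homomorphisms
\begin{align*}
\phi_{a}&:H_{t}(g,S\sqcup a)\to H_{t}(g,S),&&\text{forget the mark $a$;}\\
\delta_{a}&:H_{t}(g,S\sqcup a)\to H_{t}(g+1,S),&&\text{do surgery on the mark $a$;}\\
\iota_{a}&:H_{t}(g,S)\to H_{t}(g,S\sqcup a),&&\text{glue on a collar containing a standard mark $a$.}
\end{align*}
Operations with different labels commute. For $\iota_{a}$ and $\iota_{b}$ this holds because two standard marks can be interchanged by an isotopy within the collar. Moreover $\phi_{a}\iota_{a}$ is the identity, and $\delta_{a}\iota_{a}$ is the stabilization homomorphism $s$. It follows that $s$ commutes with all the operations.

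Put $\bar{H}_{t}(g,S)=\bigcap_{a\in S}\ker\phi_{a}$. The commuting idempotents $\iota_{a}\phi_{a}$ give a splitting
\begin{equation}\label{eq:splitting}
H_{t}(g,S)\cong\bigoplus_{T\subset S}\bar{H}_{t}(g,T),
\end{equation}
in which the summand $T$ is included by the maps $\iota_{a}$ with $a\notin T$.

\subsection{A spectral sequence}
Let $u$ be a system of marks and $\tau$ a system of probes disjoint from it. By Lemmas \ref{lem:split} and \ref{lem:marks}, the pair $(u,\tau)$ lies in $Y_{j}(N,T)$ if and only if $u$ and the marks left by $\tau$ together form a trivial system in $N_{\tau}$. Fibrewise surgery therefore gives weak equivalences
$$\coprod_{N\text{ of genus }g}Y_{j}(N,T)\hq\Diff(N)\ \simeq\ \mathcal{M}(g-j,T\sqcup[j]).$$
On homology, forgetting the $i$th probe corresponds to $\delta_{i}$, and forgetting the mark $a$ corresponds to $\phi_{a}$.

Take the total chain complex of the left-hand side, apply $\cro_{S}$, and filter by $j$. By \eqref{eq:splitting} we obtain a first quadrant spectral sequence with
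\begin{equation}\label{eq:ss}
E^{1}_{j,t}=\bigoplus_{T\subset[j]}\bar{H}_{t}(g-j,S\sqcup T),\qquad d^{1}=\sum_{i=1}^{j}(-1)^{i-1}\delta_{i}.
\end{equation}
Theorem \ref{thm:technical} and the Serre spectral sequence over each $\BDiff(N)$ show that $E^{\infty}_{j,t}=0$ whenever $\rho(j+t)<g-c+|S|$.

\subsection{Proof of Theorem \ref{thm:triad}}

\begin{proposition}\label{prop:induction}
If $\rho k<g-c+|S|$, then $s:\bar{H}_{t}(g-1,S)\to\bar{H}_{t}(g,S)$ is surjective for $t=k$ and injective for $t=k-1$.
\end{proposition}

\begin{proof}
We use induction on $g$, for all $k$ and $S$ at once. The induction starts because all the groups vanish for $g\ll0$.

Consider the summand of \eqref{eq:ss} indexed by $T$. If $i\in T$, then $\delta_{i}$ lowers $|T|$ by one. If $i\notin T$, then $\delta_{i}$ is $s$, up to the order-preserving relabelling. Filter $(E^{1},d^{1})$ by $b=|T|$. The set $T$ divides $[j]\setminus T$ into $b+1$ intervals, possibly empty. In the associated graded complex an interval of odd length contributes $\pm s$ to the differential, and one of even length contributes zero. Hence the $b$th graded piece is, up to a shift by $b$, the tensor product over $\Z[s]$ of $\bigoplus_{g'}\bar{H}_{*}(g',S\sqcup[b])$ with $b+1$ copies of
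$$\Z[s]\xleftarrow{\ s\ }\Z[s]\xleftarrow{\ 0\ }\Z[s]\xleftarrow{\ s\ }\Z[s]\xleftarrow{\ 0\ }\cdots,$$
taken in total genus $g$. This last complex is a sum of shifts of the two-term complex $\Z[s]\xleftarrow{s}\Z[s]$, and so is the tensor square of that two-term complex. So the $b$th graded piece is a sum of complexes
\begin{equation}\label{eq:twoterm}
\bar{H}_{*}(g-z-b,S\sqcup[b])\xleftarrow{\ s\ }\bar{H}_{*}(g-z-b-1,S\sqcup[b]),\qquad z\geq0,
\end{equation}
placed in columns $z+b$ and $z+b+1$. For $b=0$ there is exactly one for each even $z$. The one with $z=b=0$ is a subcomplex $K\subset E^{1}$. We have to show that $K$ has no homology in total degree $k$.

For each of the other complexes \eqref{eq:twoterm} we have $b\geq1$ or $z\geq2$, and so $\rho(z+b-1)\geq z$. Therefore
$$\rho(k+1-z-b)<(g-z-b)-c+(|S|+b).$$
By the inductive hypothesis, that complex has no homology in total degree $k+1$. Hence neither does $E^{1}/K$. It follows that $H(K)\to E^{2}$ is injective in total degree $k$, and that $E^{2}_{j,t}=0$ for $j\geq2$ and $j+t=k+1$. The second fact gives $E^{2}_{j,k-j}=E^{\infty}_{j,k-j}=0$ for $j=0,1$. The first then shows that $H(K)$ vanishes in total degree $k$.
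\end{proof}

Take $S=\emptyset$ and replace $g$ by $g+1$. We find that $\mathcal{M}(g,\emptyset)\to\mathcal{M}(g+1,\emptyset)$ is onto on $H_{k}$ for $\rho k\leq g-c$ and bijective on $H_{k}$ for $\rho(k+1)\leq g-c$. Theorem \ref{thm:triad} is trivial for $k=0$. If $k\geq1$ lies in its range, then this map is bijective on $H_{0}$, hence on path components. We may therefore restrict to the components $\BDiff(M\natural V^{g})$ and $\BDiff(M\natural V^{g+1})$. This proves Theorems \ref{thm:triad} and \ref{thm:main}. \qed

\section{Sharpness of the Range}\label{sec:sharp}

In this section $\partial_{0}M=D^{m-1}$. We write $M_{g}=M\natural V^{g}$ and $A_{g}=\partial_{1}M_{g}$, and let $e_{1},\dots,e_{g}$ be the standard $n$-spheres in $A_{g}$.

\subsection{Slides and their detection}
Let $S^{a}$ and $S^{b}$ be disjoint framed spheres, joined by an arc, in a manifold $W$ of dimension $d>a+b$. A regular neighborhood of their union is $(S^{a}\times S^{b}\setminus\Int D^{a+b})\times D^{d-a-b}$. In it, $\partial D^{a+b}\times\{0\}$ is a framed sphere representing the Whitehead product. By iteration, an iterated Whitehead product of disjoint framed spheres is represented by a framed embedded sphere, provided that its dimension is at most $d-2$. This sphere lies near the given spheres and the arcs joining them.

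\begin{construction}\label{con:slide}
Let $\Delta\subset W$ be a framed disk or half-disk of dimension $h\leq d-2$. Let $\Delta_{0}\subset\Delta$ be a small half-disk at the edge of $\Delta$, in the interior of $W$. Let $z$ be a framed $h$-sphere disjoint from $\Delta$ and joined to $\Delta_{0}$ by an arc. The framed embeddings $\Delta$ and $\Delta\#z$ agree outside a disk in the interior of $\Delta_{0}$. Each can be shrunk along itself onto $\Delta\setminus\Delta_{0}$, so they are isotopic. Isotopy extension gives an isotopy of $W$ supported near $\Delta_{0}$, $z$ and the arc. Its endpoint carries $\Delta$ to $\Delta\#z$ and is the identity near $\partial\Delta$. We call this endpoint the \emph{slide of $\Delta$ over $z$}; compare \cite{BG}.
\end{construction}

Fix $r\geq2$ and $k\geq1$, and put $g=rk$. Let $\Gamma=\pi_{0}\Diff(M_{g})$, and let $\Gamma'\subset\Gamma$ be the image of $\pi_{0}\Diff(M_{g-1})$. Suppose that $\Gamma$ acts on $H=\F_{2}\{e_{1},\dots,e_{g}\}$ and that $\Gamma'$ preserves $H'=\F_{2}\{e_{1},\dots,e_{g-1}\}$. Call a crossed homomorphism $\Gamma\to\Lambda^{r}H$ \emph{admissible} if it sends $\Gamma'$ into $\Lambda^{r}H'$. Divide the $e_{i}$ into $k$ blocks of size $r$, and let $\omega_{l}\in\Lambda^{r}H$ be the product of the $l$th block.

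\begin{lemma}\label{lem:detect}
Let $f_{1},\dots,f_{k}\in\Diff(M_{g})$ have disjoint supports and act trivially on $H$. Suppose that either
\begin{enumerate}
\item[(a)] there are admissible $\beta_{1},\dots,\beta_{k}$ with $\beta_{j}(f_{l})=\delta_{jl}\,\omega_{l}$, or
\item[(b)] $r\geq3$ and there is an admissible $\beta$ with $\beta(f_{l})=\omega_{l}$ for all $l$.
\end{enumerate}
Then $H_{k}(\BDiff(M_{g-1});\Z)\to H_{k}(\BDiff(M_{g});\Z)$ is not surjective.
\end{lemma}

\begin{proof}
The $f_{l}$ commute, so they define a map from the torus $B\Z^{k}$ to $\BDiff(M_{g})$. It suffices to find a class in $H^{k}(\Gamma;\Lambda^{g}H)=H^{k}(\Gamma;\F_{2})$ which is non-zero on the torus and zero on $\Gamma'$. In case (a) take the cup product $\beta_{1}\cdots\beta_{k}$. Its value on the torus is $\omega_{1}\wedge\dots\wedge\omega_{k}\neq0$. It vanishes on $\Gamma'$ because $\Lambda^{g}H'=0$.

In case (b) we take a divided power of $\beta$. The simplicial vector space $\mathrm{Sym}^{j}(H\otimes\widetilde{\F}_{2}[S^{1}])$ has homotopy $\Lambda^{j}H$, concentrated in degree $j$ \cite[I.4.3.2]{Il}. Its homotopy fixed points $\mathcal{S}^{j}$ under $\Gamma$ therefore have $\pi_{i}\mathcal{S}^{j}=H^{j-i}(\Gamma;\Lambda^{j}H)$. The sum $\bigoplus_{j}\mathcal{S}^{j}$ is a graded simplicial commutative $\F_{2}$-algebra, whose product induces the cup product. By a theorem of Cartan, the homotopy ring of such an algebra has natural divided powers $\gamma_{i}$ on elements of degree at least two; see \cite{Goe}. Since $\beta\in\pi_{r-1}\mathcal{S}^{r}$ and $r\geq3$, we obtain
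$$\gamma_{k}(\beta)\in\pi_{k(r-1)}\mathcal{S}^{g}=H^{k}(\Gamma;\Lambda^{g}H).$$
By naturality this class vanishes on $\Gamma'$. On the torus we have $\beta=\sum_{l}a_{l}\omega_{l}$, where $a_{l}$ is pulled back from the $l$th circle. For $i\geq2$ the class $\gamma_{i}(a_{l}\omega_{l})$ is pulled back from $H^{i}$ of a circle, so it is zero. The addition formula now gives $\gamma_{k}(\beta)=\prod_{l}a_{l}\omega_{l}\neq0$.
\end{proof}

Recall that the mod $2$ homology of the loop space of a simply connected wedge of spheres is a tensor algebra, with a generator of degree $a-1$ for each $a$-sphere. The Hurewicz map takes Whitehead products to commutators.

\subsection{Proof of Theorem \ref{thm:sharp}(i)}
Put $r=\rho$ and write $m-2=r(q-1)+\theta$ with $0\leq\theta<q-1$. Let $L$ be the mapping torus of the automorphism of the $(m-1)$-torus given by the companion matrix of $x^{m-1}-x-1$. Then $L$ is aspherical, and $H^{1}(L;\Z)$ is generated by the projection $\chi:\pi=\pi_{1}L\to\Z$. The matrix is not conjugate to its inverse, so every automorphism of $\pi$ preserves $\chi$. Choose $\gamma\in\pi$ with $\chi(\gamma)=1$. Put
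$$M=\big(L\,\#\,(S^{\theta+1}\times S^{m-\theta-1})\big)\setminus\Int D^{m},$$
and let $y$ be the sphere $S^{\theta+1}$. If $\theta=0$, omit the second summand, and omit $y$ throughout. Here $A$ is a disk and $\kappa=0$.

We base the spheres $e_{i}$ and their dual disks $P_{i}$ by paths in $A_{g}$. Let $H$ be the image of $H_{q}(A_{g};\F_{2})$ in $H_{q}(M_{g};\F_{2})$. The universal cover of $M_{g}$ is homotopy equivalent to a wedge of spheres. In degrees at most $p$, its loop homology is freely generated by the translates $wy$ and $we_{i}$, for $w\in\pi$. For $j\geq1$ define a linear map on the part of degree $p$ by
$$(w_{0}y)(w_{1}e_{i_{1}})\cdots(w_{r-1}e_{i_{r-1}})\longmapsto e_{i_{1}}\wedge\dots\wedge e_{i_{r-1}}\quad\text{if }\chi(w_{a})=aj\text{ for }1\leq a\leq r-1,$$
sending all other words to zero. Composing with the Hurewicz map gives $\ell_{j}:\pi_{p+1}(M_{g})\to\Lambda^{r-1}H$. This map is $\Gamma$-equivariant. Indeed, a diffeomorphism preserves $\chi$ and the span of the $e_{i}$, and it multiplies $y$ by a unit of $\F_{2}[\pi]$, which has augmentation one.

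The map $\ell_{j}$ vanishes on the image of $\pi_{p+1}(A_{g})$. The kernel of $\pi_{p}(A_{g})\to\pi_{p}(M_{g})$ is free abelian on the classes $\partial P_{i}$. So $\ell_{j}$ extends uniquely to $\pi_{p+1}(M_{g},A_{g})$ with $\ell_{j}(P_{i})=0$. Modulo $2$, the intersection form of $A_{g}$ identifies this kernel equivariantly with the dual of $H$, and the $\partial P_{i}$ with the dual basis. It follows that
$$\beta_{j}(f)=\sum_{i=1}^{g}f_{*}(e_{i})\wedge\ell_{j}(f_{*}P_{i})$$
is an admissible crossed homomorphism.

To define $f_{l}$, rename the $l$th block $e_{1},\dots,e_{r}$. Choose a framed sphere in the interior of $M_{g}$ representing
$$z_{l}=[\cdots[[y,\gamma^{l}e_{2}],\gamma^{2l}e_{3}],\dots,\gamma^{(r-1)l}e_{r}].$$
Its dimension is $p+1\leq m-2$. After surgery on $e_{1}$, the disk $P_{1}$ extends to a half-disk bounded by the mark. Slide this half-disk over $z_{l}$. The slide is the identity near the mark, so it defines a diffeomorphism $f_{l}$ of $M_{g}$. It is supported in a regular neighborhood of interior copies of $y,e_{1},\dots,e_{r}$ joined by a tree. These neighborhoods can be made disjoint for different $l$, and each meets $P_{i}$ in one disk if $e_{i}$ is in its block, and not at all otherwise.

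We have $(f_{l})_{*}P_{1}=P_{1}\pm z_{l}$, and $\ell_{j}(z_{l})=\delta_{jl}\,e_{2}\wedge\dots\wedge e_{r}$. For $1<i\leq r$, the difference $(f_{l})_{*}P_{i}-P_{i}$ is carried by the neighborhood, based at $P_{i}$. It therefore involves only a translate of $y$ and the letters $\gamma^{(a-i)l}e_{a}$. Fewer than $r-1$ positive exponents occur among these letters, so $\ell_{j}$ vanishes on it. Thus $\beta_{j}(f_{l})=\delta_{jl}\,\omega_{l}$, and Lemma \ref{lem:detect}(a) applies. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(ii) and (iii)}
Put $r=\rho$ and $h=r(n-1)+2$. Then $h\leq m-3$. Let
\begin{equation}\label{eq:example}
M=(S^{2}\times D^{m-2})\,\natural\,(S^{h}\times D^{m-h}).
\end{equation}
Both $M$ and $A$ are simply connected, and $\kappa=m-h-1$, as required in (ii). Let $y$ and $x$ be the standard spheres of dimensions $2$ and $h$ in $A$.

Put $Z=M_{g}$ in case (ii) and $Z=A_{g}$ in case (iii), and let $H=H_{n}(Z;\F_{2})$. The algebra $H_{*}(\Omega Z;\F_{2})$ has generators $y$, $e_{i}$ and $x$, of degrees $1$, $n-1$ and $h-1$. In case (iii), write $m-3=r(n-1)+\theta$ with $3\leq\theta\leq n-2$. There are then further generators, of degrees $\theta-1$, $(r-1)(n-1)+\theta$ and $m-4>h-1$. Define a linear map $\ell$ on the part of degree $h-1$ by
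$$\ell(y\,e_{i_{1}}\cdots e_{i_{r}})=e_{i_{1}}\wedge\dots\wedge e_{i_{r}},$$
sending all other words to zero.

We claim that $\ell$ is equivariant on decomposable elements. Suppose that $\ell(f_{*}w)\neq0$ for a word $w$ of length at least two. Modulo $n-1$, the first letter of $w$ must then have degree $1$ and the others degree $0$. By the list of degrees, $w=y\,e_{i_{1}}\cdots e_{i_{r}}$. For such words the claim holds because $f_{*}y=y$. Since $x$ is the only generator of its degree, $f_{*}x-x$ is decomposable. Hence $\beta(f)=\ell(f_{*}x)$ is an admissible crossed homomorphism.

The manifold $M_{g}$ is obtained from $(S^{2}\times D^{m-2})\natural V^{g}$ by attaching an $h$-handle along the boundary of a framed disk $\Delta$ in its boundary $W$. With the $l$th block renamed as before, represent $z_{l}=[\cdots[[y,e_{1}],e_{2}],\dots,e_{r}]$ by a framed $h$-sphere in $W$, built from parallel copies of $y$ and the $e_{i}$. The slide of $\Delta$ over $z_{l}$ extends over a collar of $W$ by its defining isotopy, and over the handle by the identity. This gives diffeomorphisms $f_{l}$ of $M_{g}$, which we may take to have disjoint supports and to fix the $e_{i}$. We have $(f_{l})_{*}x=x\pm z_{l}$, so $\beta(f_{l})=\omega_{l}$. Lemma \ref{lem:detect}(b) applies. \qed

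\subsection{Failure of stability when $\min\{p,q\}=1$}
Let $m\geq8$ and take $M$ as in \eqref{eq:example} with $h=3$. Then $\pi_{1}A_{g}$ is the free group $F_{g}$, and $\pi_{2}A_{g}=\Z[F_{g}]y$. The group $\pi_{3}A_{g}$ is free abelian on the classes $wx$, the Hopf composites $wy\circ\eta$, and the products $[wy,w'y]$ for unordered pairs $w\neq w'$. Define $\ell:\pi_{3}A_{g}\to\F_{2}$ by sending $[wy,w'y]$ to $1$ if $w^{-1}w'$ lies in no proper free factor of $F_{g}$, and all other basis elements to $0$.

The units of $\Z[F_{g}]$ are the elements $\pm w$. So a diffeomorphism sends $y$ to a translate of $\pm y$, and sends $x$ to a translate of $\pm x$ modulo the span of the other basis elements. The map $\ell$ is invariant under translations, and on that span it is invariant under diffeomorphisms. Hence $f\mapsto\ell(f_{*}x)$ is a homomorphism. It vanishes on $\Diff(M_{g-1})$. It does not vanish on the slide over $[y,wy]$, where $w$ is any element lying in no proper free factor. This completes the proof of Theorem \ref{thm:sharp}. \qed

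\appendix
\section{Families of Open Subsets}\label{app}

The projections in Section \ref{sec:technical} are not fibrations. The following form of descent for singular chains replaces the Serre spectral sequence. Let $F$ be an $S$-cube of spaces, or of augmented semi-simplicial spaces, and write $\mathcal{T}(F)$ for the cross-effect of its total singular chain complex. A \emph{family of open subsets} over a space $Z$ is a subdiagram $E\subset Z\times F$ consisting of open subsets.

\begin{lemma}\label{lem:family}
Let $Z'\subset Z$ be open, and suppose that $H_{i}(O,O\cap Z')=0$ for all open $O\subset Z$ and all $i<e$. If $\mathcal{T}(E_{z})\geq\ell$ for every $z\in Z$, then $\mathcal{T}(E)/\mathcal{T}(E|_{Z'})\geq e+\ell$. In particular, taking $Z'=\emptyset$ and $e=0$, we have $\mathcal{T}(E)\geq\ell$.
\end{lemma}

\begin{proof}
For a presheaf $\mathcal{H}$ of abelian groups on $Z$ and a compact subset $K$, let $\mathcal{H}(K)$ be the colimit of $\mathcal{H}(O)$ over open sets $O\supset K$. Let $C_{*}(Z,Z';\mathcal{H})=\bigoplus_{x}\mathcal{H}(\im x)$, where $x$ runs over the singular simplices of $Z$ that do not lie in $Z'$. This chain complex is an exact functor of $\mathcal{H}$, and it has two properties.

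First, its homology vanishes in degrees less than $e$. For the free presheaf on an open set $O$ the complex is $C_{*}(O,O\cap Z')$, and every presheaf has a resolution by sums of these. Second, it is acyclic if all stalks of $\mathcal{H}$ vanish. For barycentric subdivision is chain homotopic to the identity, and by compactness every chain is then killed by enough subdivisions.

Now let $G(O)\subset\mathcal{T}(F)$ be spanned by the singular simplices $y$ with $O\times\im y\subset E$. This is a complex of presheaves which is bounded below. Since $E$ is open, its stalk at $z$ is $\mathcal{T}(E_{z})$, and $C_{*}(Z;G)$ is spanned by the tensors $x\otimes y$ with $\im x\times\im y\subset E$. The Eilenberg--Zilber maps and homotopies are natural. They therefore identify $C_{*}(Z;G)$, up to chain homotopy equivalence, with the subcomplex of $\mathcal{T}(E)$ spanned by simplices that lie in a product of open sets contained in $E$. By the theorem on small simplices this subcomplex is quasi-isomorphic to $\mathcal{T}(E)$. The same holds over $Z'$.

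We obtain a spectral sequence
$$H_{i}(Z,Z';H_{t}G)\ \Longrightarrow\ H_{i+t}\big(\mathcal{T}(E)/\mathcal{T}(E|_{Z'})\big).$$
Its terms vanish for $i<e$ by the first property, and for $t<\ell$ by the second.
\end{proof}

\end{document}
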